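\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\boldsymbol\mu}
\newcommand{\kbar}{\overline k}
\newcommand{\St}{\widetilde S}
\newcommand{\ms}{\mathscr}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title[Elliptic Calabi--Yau threefolds over finite fields]
{Finiteness of elliptic Calabi--Yau threefolds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

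\begin{document}

\begin{abstract}
Over a finite field of sufficiently large characteristic $p$, we show that
only finitely many Calabi--Yau threefolds, up to birational equivalence, carry
a genus one fibration with a multisection of degree prime to $p$. The same
holds for every $p\ge5$, provided that the Tate conjecture for divisors is
assumed when the base is the projective plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variety with trivial canonical bundle has no preferred polarization, so it is
not clear that a finite field supports only finitely many of them in a given
dimension. For abelian varieties this is a theorem of Zarhin \cite{Zarhin}. For
K3 surfaces in characteristic at least $5$, it was deduced from the Tate
conjecture by Lieblich, Maulik and Snowden \cite{LMS}. For Calabi--Yau
threefolds the question is open, as is the corresponding boundedness question
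over $\C$.

Over $\C$ much is known in the presence of a genus one fibration. Gross
\cite{Gross} proved that such threefolds with rational base are birationally
bounded, and Filipazzi, Hacon and Svaldi \cite{FHS} proved boundedness itself;
see \cite{BDS,EFGMS} for higher dimensions. These theorems rest on Hodge theory
and on the canonical bundle formula in characteristic zero. They do not pass to
characteristic $p$ by reduction, because Calabi--Yau threefolds need not lift
\cite{Hirokado,Schroer}, even when they are elliptic \cite{Schoen}. We know of
no earlier analogue in positive characteristic.

Here we prove Gross's theorem over finite fields for tame fibrations. By a
\emph{Calabi--Yau threefold} we mean a smooth projective geometrically
connected threefold $X$ with $\omega_X\cong\ms O_X$ and $\H^1(X,\ms O_X)=0$. A
\emph{genus one fibration} is a surjective morphism $f\colon X\to S$ to a
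normal projective surface whose generic fiber is a smooth geometrically
connected curve of genus one. We call $f$ \emph{tame} if it has a multisection
of degree prime to the characteristic. Any fibration with a rational section is
tame, but we put no bound on the degree of the multisection.

\begin{mainthm}
There is an absolute constant $p_0$ for which the following holds. Let $k$ be a
finite field of characteristic $p\ge5$. Consider the Calabi--Yau threefolds $X$
over $k$ that have a tame genus one fibration $X\to S$ over $k$ satisfying at
least one of these conditions:
\begin{enumerate}
\item $S_{\kbar}$ is not isomorphic to $\P^2$;
\item the Tate conjecture for divisors holds for $X$;
\item $p>p_0$.
\end{enumerate}
They fall into finitely many birational equivalence classes over $k$.
\end{mainthm}

In large characteristic the statement is thus unconditional.

\begin{corollary}
Over a finite field of characteristic $p>p_0$ there are only finitely many
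birational classes of Calabi--Yau threefolds with a tame genus one fibration.
\end{corollary}

The non-liftable threefolds of \cite{Hirokado,Schroer,Schoen} have $b_3=0$. It
is not known whether this can happen in infinitely many characteristics;
compare \cite{CvS}. We rule it out for elliptic threefolds.

\begin{theorem}
Let $X$ be a Calabi--Yau threefold over an algebraically closed field of
characteristic $p>p_0$. If $X$ has a genus one fibration over a rational
surface with a rational section, then $b_3(X)>0$.
\end{theorem}

The Main Theorem stops short of the full finiteness question for elliptic
threefolds. It does not count isomorphism classes within a birational class,
and it says nothing when every multisection has degree divisible by $p$. We
also have no explicit value for $p_0$.

Like Gross, we bound the Jacobian fibration first, by writing its Weierstrass
equation on a minimal surface. We then bound its torsors through the Brauer
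group, as in \cite{DG}. In place of the canonical bundle formula we use the
trace of the $3$-form along a separable map from $X$ to its Jacobian. Multiple
fibers are confined to finitely many configurations of curves; for isotrivial
fibrations this uses the finiteness theorem for K3 surfaces. Once the
configuration is fixed, the action of Frobenius leaves only finitely many
torsors, as long as the Jacobian satisfies the Tate conjecture. We verify that
conjecture using a pencil of K3 or rational surfaces in case (1), and by
lifting in case (3).

\medskip\noindent{\bf Notation.}
Unless stated otherwise, $k$ is a finite field of characteristic $p\ge5$, with
algebraic closure $\kbar$, and $\ell\neq p$ is a prime. We write $\overline V$
for $V_{\kbar}$. For a torsion abelian group $M$, the prime-to-$p$ part is
$M'$. Resolution of singularities of threefolds is available by \cite{CP}. We
use the Tate conjecture for K3 surfaces over finitely generated fields of odd
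characteristic, for which see \cite{MP} and the references there.

\section{Finiteness of Jacobians}

\subsection{Three-forms and Weierstrass coefficients}\label{s:forms}

In this subsection $k$ may be any perfect field of characteristic $p\ge5$. Let
$f\colon X\to S$ be a tame genus one fibration on a Calabi--Yau threefold. Put
$K=k(S)$, let $C$ be the generic fiber, and let $E$ be its Jacobian. We write
$J$ for any smooth projective threefold with function field $k(E)$.

Choose a divisor $D$ on $C$ of degree $n$ prime to $p$. The morphism
\[
\phi\colon C\to E,\qquad x\mapsto\ms O(nx-D)
\]
is finite \'etale of degree $n^2$. The torsor structure identifies the regular
differentials on $C$ with those on $E$, and $\phi^*\eta=n\eta$ for each such
differential $\eta$. A generator $\Omega_X$ of $\omega_X$ can be written as
$\omega\wedge\eta$, where $\omega$ is a rational $2$-form on $S$. The same
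expression defines a rational $3$-form $\Omega_J$ on $J$, and
\begin{equation}\label{eq:trace}
\phi^*\Omega_J=n\,\Omega_X,\qquad
\operatorname{Tr}_\phi\Omega_X=n\,\Omega_J .
\end{equation}

There is a unique equation $y^2=x^3+a_4x+a_6$ for $E$ with $\eta=dx/y$. Put
\[
\alpha=a_4\,\omega^{-4},\qquad\beta=a_6\,\omega^{-6},\qquad
\delta=4\alpha^3+27\beta^2\ne0 .
\]
These rational pluri-anticanonical forms are unchanged when $(\omega,\eta)$ is
replaced by $(u^{-1}\omega,u\eta)$, and they determine $E$ and $\Omega_J$. For
a divisorial valuation $v$ of $K$, define
\[
b(v)=\min\left(\tfrac14\ord_v\alpha,\ \tfrac16\ord_v\beta\right)
\in\tfrac1{12}\Z .
\]
The orders may be computed on any smooth model where $v$ is a divisor.

\begin{lem}\label{l:local}
The form $\Omega_J$ is regular on $J$. Moreover:
\begin{enumerate}
\item $b(v)\le 11/12$ for every divisorial valuation $v$ of $K$.
\item If $v$ is a prime divisor of $S$, then $b(v)\ge0$.
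\item If $v$ is a prime divisor of $S$ and $\ord_v\delta=0$, then $E$ has good
reduction at $v$, and $C$ has a point over the strict henselization
$K_v^{\rm sh}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is smooth and proper, $\Omega_X$ has no pole along any divisorial
valuation of $k(X)$. Trace preserves this property for forms of top degree. As
$n$ is invertible, \eqref{eq:trace} shows that $\Omega_J$ has it too.

Fix $v$, and choose $\eta$ so that the equation is minimal at $v$. This means
that $0\le\min(v(a_4)/4,v(a_6)/6)<1$. With $c=\ord_v\omega$ we then have
$\lfloor b(v)\rfloor=-c$. The special fiber of the minimal Weierstrass model
is integral and generically smooth, and $\Omega_J$ has order $c$ along it.
Hence $c\ge0$, which gives (1).

Now let $v$ be a prime divisor of $S$, with uniformizer $\pi$, and let $w$ be a
prime divisor of $X$ dominating $v$. Let $\ms E$ be the minimal regular model
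of $E$ over $\ms O_v$. The form $\pi^{-c}\Omega_J$ is regular on $\ms E$ by
\cite[Thm.~9.4.35]{Liu}. By properness, $\phi$ extends to a morphism to $\ms E$
at the generic point of $w$. So $\pi^{-c}\Omega_X$ is regular along $w$. As
$\Omega_X$ does not vanish there, $c=0$. This gives (2).

If also $\ord_v\delta=0$, then $\ms E$ is smooth over $\ms O_v$, and $\Omega_J$
is nowhere zero on it. By \eqref{eq:trace}, $\phi$ is \'etale at the generic
point of $w$. Therefore $f$ is smooth there, and (3) follows from Hensel's
lemma.
\end{proof}

On a smooth projective model $S'$ of $K$, put $B=\sum b(v)\,v$, summed over the
prime divisors of $S'$. The linear system spanned by $\alpha^3$ and $\beta^2$
has fixed part $12B$. Its moving part $N$ is nef, possibly zero, and
\begin{equation}\label{eq:cy}
K_{S'}+B+\tfrac1{12}N\sim_\Q0 .
\end{equation}
Let $\St\to S$ be the minimal resolution.

\begin{lem}\label{l:effective}
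On $\St$ the divisor $B$ is effective, so $\alpha$ and $\beta$ are regular.
Over $\kbar$, the surface $\St$ is rational, a K3 surface, or an Enriques
surface.
\end{lem}

\begin{proof}
The canonical class of $\St$ is non-negative on exceptional curves, so $B$ is
non-positive on them by \eqref{eq:cy}. The image of $B$ on $S$ is effective by
Lemma~\ref{l:local}. The negativity lemma gives $B\ge0$.

In particular $-12K_{\St}$ is effective. So $\St$ is geometrically ruled up to
birational equivalence, or else it has torsion canonical class. Its Albanese
variety is trivial, since $X$ dominates it and $\H^1(X,\ms O_X)=0$. The
classification of surfaces finishes the proof.
\end{proof}

Let $\Delta$ be the divisor of $\delta$ on $\St$. Let $\Sigma$ be the union of
the exceptional curves of $\St\to S$ that are not contained in $\Delta$. A
geometric component $\Gamma$ of $\Sigma$ satisfies
$0\le K_{\St}\cdot\Gamma=-\Delta\cdot\Gamma/12\le0$. It is therefore a
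$(-2)$-curve disjoint from $\Delta$. Put
\[
U=\St\setminus(\Delta\cup\Sigma).
\]
Part (3) of Lemma~\ref{l:local} applies to every prime divisor of $U$.

\begin{defn}
The \emph{Jacobian datum} of $f$ is the triple $(K,E,\ms V)$, where $\ms V$ is
the set of valuations of $K$ given by the prime divisors of $U$.
\end{defn}

The goal of the rest of this section is the following.

\begin{prop}\label{p:data}
Over a given finite field $k$, only finitely many Jacobian data occur, up to
$k$-isomorphism.
\end{prop}

\subsection{Bounding a rational base}

We start with a numerical bound, again valid over any perfect field.

\begin{lem}\label{l:negative}
Let $\St\to S_0$ be a birational morphism to a smooth surface. Every integral
curve $\Gamma\subset\overline S_0$ satisfies $\Gamma^2\ge-24$ and
$K_{S_0}\cdot\Gamma\le22$.
\end{lem}

\begin{proof}
If $K_{S_0}\cdot\Gamma\le0$, use adjunction. Otherwise, let $b\le11/12$ be the
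coefficient of $\Gamma$ in the effective divisor $B$ on $S_0$. By \eqref{eq:cy}
we have $(K_{S_0}+b\Gamma)\cdot\Gamma\le0$, so $\Gamma^2<0$ and
\[
-2\le(K_{S_0}+\Gamma)\cdot\Gamma\le(1-b)\,\Gamma^2 .
\]
Thus $\Gamma^2\ge-24$, and $K_{S_0}\cdot\Gamma\le-b\,\Gamma^2\le22$.
\end{proof}

\begin{prop}\label{p:rational}
Over $k$ there are only finitely many triples $(\St,\alpha,\beta)$ with $\St$
geometrically rational, up to isomorphism.
\end{prop}

\begin{proof}
Contract $\St$ over $k$ to a minimal surface $S_0$. By \cite{Isk}, either $S_0$
is a del Pezzo surface, or it is a conic bundle on which $-K_{S_0}$ is
relatively ample. In the first case put $H=-K_{S_0}$. In the second, the base
is $\P^1$ because $k$ is finite. If $F$ is a fiber, then $-K_{S_0}+22F$ is nef
by Lemma~\ref{l:negative}. It follows that $-88\le K_{S_0}^2\le8$ and that
$H=-K_{S_0}+23F$ is ample.

In both cases $(S_0,H)$ has one of finitely many Hilbert polynomials.
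Matsusaka's theorem for surfaces holds in every characteristic
\cite[\S2.1]{Kollar}: a multiple of $H$ depending only on this polynomial is
very ample. As $k$ is finite, there are finitely many $S_0$. The forms $\alpha$
and $\beta$ are regular on $S_0$, so they too have finitely many possibilities.

Fix $(S_0,\alpha,\beta)$. The surface $\St$ is determined by the exceptional
divisors of $\St\to S_0$, and these have $b(v)\ge0$. So it suffices to show
that finitely many valuations exceptional over $S_0$ have $b(v)\ge0$. We may
check this over $\kbar$. Choose a smooth model over $S_0$ on which $N$ has no
base points and $B$ has simple normal crossings. From then on, the exceptional
curve over a point $P$ has coefficient $\operatorname{mult}_PB-1$. All
coefficients are at most $11/12$. Blowing up crossings therefore separates the
components with positive coefficient after finitely many steps. On the
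resulting model, every further exceptional divisor has $b(v)<0$.
\end{proof}

\subsection{Bounding the locus of multiple fibers}

The surface $\St$ can contain infinitely many $(-2)$-curves, so
Proposition~\ref{p:rational} does not yet control $\Sigma$. We need an
equivariant form of the finiteness theorem for K3 surfaces.

\begin{lem}\label{l:k3}
Fix $r$ prime to $p$. Consider triples consisting of a K3 surface $Y$ over $k$,
an action of $\m_r$ on $Y$, and a negative definite set $R$ of $(-2)$-curves on
$\overline Y$ that is stable under $\m_r$ and under Galois. There are finitely
many such triples, up to $k$-isomorphism.
\end{lem}

\begin{proof}
By \cite[Main Theorem (1)]{LMS}, there are finitely many K3 surfaces over $k$
that satisfy the Tate conjecture over $\kbar$, and all of them do. So we may
fix $Y$. Put $\Lambda=\NS(\overline Y)$.

By \cite{LM}, there is a rational polyhedral cone $\Pi$ of nef classes whose
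translates under $\Aut(\overline Y)$ contain every rational nef and big class.
By the Siegel property \cite[Thm.~3.8]{Looijenga}, only finitely many
$g\in\mathrm O(\Lambda)$ are such that $g\Pi\cap\Pi$ contains a class of
positive square. Hence the rational classes of positive square in $\Pi$ have
only finitely many distinct stabilizers in $\mathrm O(\Lambda)$. For each
stabilizer, choose an integral class in $\Pi$ of positive square that realizes
it. Let $d$ bound the squares of the chosen classes.

Now take a triple. Let $G\subset\mathrm O(\Lambda)$ be the finite group
generated by $\m_r(\kbar)$ and Galois. Project a $G$-invariant ample class
orthogonally to $R^\perp$. The result is a $G$-invariant nef and big class $x$,
and the curves orthogonal to it are exactly those of $R$. Move $x$ into $\Pi$,
replace it by the chosen class with the same stabilizer, and move back. We get
an integral nef class $L$ with $0<L^2\le d$ and the same stabilizer as $x$. In
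particular $L$ is $G$-invariant. It is orthogonal to the same roots as $x$,
since a root is orthogonal to a class exactly when its reflection fixes that
class.

As $\Br(k)=0$, the class $L$ comes from a line bundle on $Y$. By \cite{SD}, the
system $|3L|$ contracts exactly $R$ and embeds the resulting normal surface,
with bounded degree, in a projective space of bounded dimension. The group
$\m_r$ acts on this surface by projective transformations. There are finitely
many such embedded surfaces with action over $k$, and each determines the
triple.
\end{proof}

\begin{lem}\label{l:cover}
Suppose that the geometric components of $\Delta$ have negative definite
intersection matrix, allowing $\Delta=0$. Then there are an integer
$r\mid12$ and a surface $Y$ over $k$ with a faithful $\m_r$-action such that:
\begin{enumerate}
\item $\overline Y$ is a K3 surface or an abelian surface, and
$K=k(Y)^{\m_r}$.
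\item $U$ is the quotient of a stable open subset $Y^\circ\subset Y$, and the
curves in $\overline Y\setminus\overline Y^\circ$ form a negative definite set
of $(-2)$-curves.
\item $\alpha$ and $\beta$ pull back to regular sections of $\omega_Y^{-4}$ and
$\omega_Y^{-6}$.
\end{enumerate}
If $\overline Y$ is abelian, then $\Sigma$ is empty and $\St$ is geometrically
rational.
\end{lem}

\begin{proof}
The divisor $\Delta-12B$ is effective and nef with negative definite support,
so it vanishes. Thus $N=0$, and $\alpha^3$ and $\beta^2$ are constant multiples
of $\delta$. Let $r\mid12$ be the least positive integer for which
$r(K_{\St}+B)$ is an integral divisor linearly equivalent to zero. Choose a
rational $r$-canonical form $\theta$ with divisor $-rB$. Let $Z$ be the minimal
resolution of the normalization of $\St$ in $\theta^{1/r}$. By the choice of
$r$, it is geometrically integral, and it is \'etale over
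$\St\setminus\Delta$.

Let $\omega_0=\theta^{1/r}$, a rational $2$-form on $Z$. Consider a prime
divisor of $Z$ lying over $v$, with ramification index $e$. The cover is tame,
so $\omega_0$ has order $e(1-b(v))-1>-1$ along it. Hence $\omega_0$ is regular,
and its zeros lie over $\Delta$.

The configuration $\Delta\cup\Sigma$ is negative definite, so it is orthogonal
to a class of positive square. Pulling this class back and using the Hodge
index theorem, we see that the curves of $Z$ over $\Delta\cup\Sigma$ form a
negative definite set. Thus $Z$ has Kodaira dimension zero and a nonzero
$2$-form. Its minimal model $Y$ is geometrically K3 or abelian, and it inherits
the action. The morphism $Z\to Y$ contracts only the zeros of $\omega_0$. So
the preimage $Y^\circ$ of $U$ is open in $Y$, and (2) follows. The pullbacks of
$\alpha$ and $\beta$ are constant multiples of $\omega_0^{-4}$ and
$\omega_0^{-6}$, which gives (3).

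A component of $\Sigma$ gives a rational curve on $\overline Y$. Finally, if
$\St$ is K3 or Enriques, then $Y$ is $\St$ or its K3 cover. This proves the
last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:data}]
Suppose first that the components of $\Delta$ are not negative definite. Then
$\Delta\neq0$, so $\St$ is geometrically rational. By
Proposition~\ref{p:rational} we may fix $(\St,\alpha,\beta)$. Some nonzero
combination of the components of $\Delta$ has non-negative square. Taking its
positive or negative part, we find a nonzero effective divisor $P$ supported on
$\Delta$ with $P^2\ge0$.

By the Hodge index theorem, the quotient of $P^\perp$ by its radical is
negative definite. The $(-2)$-curves disjoint from $\Delta$ have nonzero images
there, with pairwise non-negative products. Such a set of vectors is finite. So
there are finitely many choices for $\Sigma$.

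Suppose next that the components of $\Delta$ are negative definite, and apply
Lemma~\ref{l:cover}. If $\overline Y$ is abelian, then $\Sigma$ is empty and
Proposition~\ref{p:rational} suffices. Otherwise Lemma~\ref{l:k3} leaves
finitely many possibilities for $Y$, the action, and the curves outside
$Y^\circ$. These determine $K$ and $\ms V$. By Lemma~\ref{l:cover}(3), there
are then finitely many possibilities for $(\alpha,\beta)$, and hence for $E$.
\end{proof}

\section{Finiteness of torsors}

\subsection{Bounding the Brauer group}

For a smooth projective variety $V$ over $k$, put
\[
T(V)=\H^2_{\text{\'et}}(\overline V,\Q_\ell(1))\big/
\NS(\overline V)\otimes\Q_\ell .
\]
The intersection form defined by an ample class gives a Galois-stable
complement to the N\'eron--Severi space. So the Tate conjecture for divisors on
$V$ says exactly that Frobenius fixes no nonzero vector of $T(V)$. It suffices
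to check this over a finite extension of $k$.

By the Gysin sequence, $T(V)$ is the image of
$\H^2_{\text{\'et}}(\overline V,\Q_\ell(1))$ in the cohomology of the function
field. By transfer, a generically finite dominant rational map
$V_1\dashrightarrow V$ therefore gives an injection $T(V)\to T(V_1)$. In
particular, the conjecture for $V_1$ implies it for $V$.

\begin{prop}\label{p:torsors}
Fix a Jacobian datum $(K,E,\ms V)$, and suppose that $J$ satisfies the Tate
conjecture for divisors. Then only finitely many classes in $\H^1(K,E)'$ become
trivial over $K_v^{\rm sh}$ for all $v\in\ms V$.
\end{prop}

The following consequence of the Tate conjecture is standard for proper
varieties. We need it for open ones.

\begin{lem}\label{l:brauer}
Let $V$ be a smooth projective geometrically connected variety over $k$
satisfying the Tate conjecture for divisors, and let $V^\circ$ be a dense open
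subset. Then the group of Galois invariants of $\Br(\overline V{}^\circ)'$ is
finite.
\end{lem}

\begin{proof}
The $\ell$-primary part of $\Br(\overline V)$ is an extension of the torsion of
$\H^3_{\text{\'et}}(\overline V,\Z_\ell(1))$ by
$T_\ell\otimes\Q_\ell/\Z_\ell$, where $T_\ell$ is a lattice in $T(V)$. The
former group vanishes for almost all $\ell$ by \cite{Gabber}. By the Weil
conjectures, the characteristic polynomial $P$ of Frobenius on $T(V)$ has
rational coefficients independent of $\ell$. By hypothesis $P(1)\ne0$. The
invariants of $T_\ell\otimes\Q_\ell/\Z_\ell$ have order $|P(1)|_\ell^{-1}$.
Hence $\Br(\overline V)'$ has finite invariants.

Purity gives an exact sequence
\[
0\to\Br(\overline V)'\to\Br(\overline V{}^\circ)'\to
\bigoplus_i\H^1_{\text{\'et}}(D_i,\Q/\Z)',
\]
where the $D_i$ are smooth dense open subsets of the divisorial components of
$\overline V\setminus\overline V{}^\circ$. Each $D_i$ is defined over a finite
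field. The invariants of $\H^1_{\text{\'et}}(D_i,\Q/\Z)'$ over that field are
finite by \cite[Thm.~1]{KL}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:torsors}]
Take a surface $U$ giving rise to the datum. The Weierstrass equation defines
an elliptic scheme $\ms E\to U$, and we may choose $J$ to contain $\ms E$ as an
open subset. The Leray spectral sequence identifies $\H^1(K,E)$ with the
subgroup of $\Br(E)$ of classes that vanish at the origin. This identification
is compatible with extension of $K$.

Let $\gamma$ be a class as in the statement, and let $v\in\ms V$. The residue
of $\gamma$ along the fiber $\ms E_v$ dies over a separable closure of the
residue field $\kappa(v)$. So it comes from $\H^1(\kappa(v),\Q/\Z)$. Restriction
to the zero section shows that it vanishes. By purity, $\gamma$ lies in
$\Br(\ms E)'$. Lemma~\ref{l:brauer} now shows that our classes have finitely
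many images in $\H^1(\kbar K,E)$.

The kernel of $\H^1(K,E)\to\H^1(\kbar K,E)$ is $\H^1(k,E(\kbar K))$. By the
Lang--N\'eron theorem, $E(\kbar K)$ is an extension of a finitely generated
group by the $\kbar$-points of an abelian variety over $k$. The abelian variety
has trivial $\H^1$ by Lang's theorem, and the finitely generated group has
finite $\H^1$. So the kernel is finite.
\end{proof}

\subsection{The Tate conjecture for the Jacobian}

\begin{prop}\label{p:tate}
If $\overline S\not\cong\P^2$, then $J$ satisfies the Tate conjecture for
divisors.
\end{prop}

\begin{proof}
Suppose that $\St$ is K3 or Enriques. Then $\Delta=0$, and Lemma~\ref{l:cover}
gives a K3 surface $Y$ over which $E$ becomes a constant curve $E_0$. So
$Y\times E_0$ dominates $J$. Since $T(Y\times E_0)=T(Y)$, we are done.

Otherwise $\St$ is geometrically rational and is not the plane. After
enlarging $k$, it has a ruling over $\P^1$, with parameter $t$. Let $L$ be an
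algebraic closure of $k(t)$. On the geometric generic fiber $\P^1_L$ of the
ruling, $\alpha$ and $\beta$ are binary forms of degrees $8$ and $12$. The
elliptic surface that they define over $L$ is birational to a K3 surface or a
rational surface, unless $\alpha=c_1h^4$ and $\beta=c_2h^6$ for a quadratic
form $h$ and constants $c_i\in L$.

We claim that this exception does not arise. If it did, the zeros of whichever
of $\alpha,\beta$ are nonzero would have multiplicities dividing $24$, hence
prime to $p$. These zeros would then be separable over $k(t)$. A zero of $h$
would give a divisor $v$ on $\St$ with $\ord_v\alpha\ge4$ and
$\ord_v\beta\ge6$. This contradicts Lemma~\ref{l:local}(1).

Spreading out, and enlarging $k$ again, we get a smooth affine curve $A$, a
smooth projective family $\ms Y\to A$, and a generically finite dominant
morphism $\ms Y\to J$. The geometric generic fiber $\ms Y_L$ is a rational
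surface or a blow-up of a K3 surface. Since $b_1(\ms Y_L)=0$ and $A$ is an
affine curve, the Leray spectral sequence shows that the restriction map
\[
\H^2_{\text{\'et}}(\overline{\ms Y},\Q_\ell(1))\to
\H^2_{\text{\'et}}(\ms Y_L,\Q_\ell(1))
\]
is injective.

Take a Frobenius-fixed vector of $T(J)$, and lift it to a fixed cohomology
class. Its image on $\ms Y_L$ is Galois invariant. By the Tate conjecture over
$k(A)$, that image is a combination of divisor classes. These divisors extend
over $A$ once $A$ is replaced by an open subset of a finite cover. By the
injectivity above, our class then vanishes at the generic point of
$\overline{\ms Y}$. By transfer, it is zero in $T(J)$.
\end{proof}

\subsection{Large characteristic}

Let $S_0$ be $\P^2$ or a Hirzebruch surface $\F_e$ with $0\le e\le24$. Sections
$\alpha\in\H^0(\omega_{S_0}^{-4})$ and $\beta\in\H^0(\omega_{S_0}^{-6})$ with
$\delta\neq0$ define a Weierstrass model $W(\alpha,\beta)\to S_0$. It is a
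normal Gorenstein threefold. Its dualizing sheaf is generated by the form
$\Omega=\omega\wedge dx/y$ of \S\ref{s:forms}.

\begin{lem}\label{l:lift}
There is a constant $p_0$ such that the following holds for every such
$W(\alpha,\beta)$ over an algebraically closed field of characteristic
$p>p_0$. There is a projective resolution $J$ on which the divisor of $\Omega$
has simple normal crossings, and this resolution lifts to a resolution $J_\C$
of a complex Weierstrass model. The divisor of $\Omega$ lifts with it, as a
relative normal crossings divisor with constant multiplicities.
\end{lem}

\begin{proof}
The triples $(S_0,\alpha,\beta)$ are parametrized by a scheme of finite type
over $\Z[1/6]$. Let $Q$ be an integral closed subscheme of it. If $Q$ has
positive characteristic, discard that characteristic. Otherwise, apply
Hironaka's theorem to the Weierstrass model over the generic point of $Q$ and
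to the divisor of $\Omega$. The resolution spreads out to a simultaneous
resolution, with the required properties, over a dense open subset of $Q$ that
is smooth over $\Z$. The generic point of $Q$ provides the lift. By noetherian
induction, finitely many such open subsets cover everything outside finitely
many characteristics.
\end{proof}

\begin{prop}\label{p:plane}
If $\overline S\cong\P^2$ and $p>p_0$, then $T(J)=0$.
\end{prop}

\begin{proof}
We may work over $\kbar$ and take $J$ as in Lemma~\ref{l:lift}. The form
$\Omega$ is regular on $J$ by Lemma~\ref{l:local}, so it is regular on $J_\C$.
The complex Weierstrass model therefore has canonical singularities, and these
are rational. Consequently
\[
\H^2(J_\C,\ms O)=\H^2(\P^2,\ms O)\oplus\H^1(\P^2,\omega_{\P^2})=0 .
\]
So $\H^2(J_\C,\Q)$ is spanned by divisor classes. Specializing them gives
$T(J)=0$.
\end{proof}

\subsection{Proof of the Main Theorem}

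By Proposition~\ref{p:data}, it is enough to treat the fibrations with a fixed
Jacobian datum $(K,E,\ms V)$. The threefold $J$ satisfies the Tate conjecture
for divisors. In case (1) this is Proposition~\ref{p:tate}. In case (2) it
holds because $X$ dominates $J$. In case (3) it follows from
Propositions~\ref{p:tate} and~\ref{p:plane}.

Since $f$ is tame, the class of $C$ in $\H^1(K,E)$ has order prime to $p$. By
Lemma~\ref{l:local}(3), it is trivial over $K_v^{\rm sh}$ for all $v\in\ms V$.
Proposition~\ref{p:torsors} leaves finitely many possibilities for $C$, and
hence for the function field $k(X)=k(C)$. \qed

\subsection{The third Betti number}

It remains to prove the second theorem of the introduction. The ground field is
now algebraically closed of characteristic $p>p_0$, and cohomology has
coefficients in $\Q_\ell$.

The rational surface $\St$ maps birationally to $\P^2$ or to some $\F_e$, and
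$e\le24$ by Lemma~\ref{l:negative}. The forms $\alpha$ and $\beta$ are regular
on this surface by Lemma~\ref{l:effective}. Take $J$ as in Lemma~\ref{l:lift},
and let $D$ be the support of the divisor of $\Omega$. Since $f$ has a rational
section, $X$ is birational to $J$, and $\Omega_X$ corresponds to $\Omega$. This
form is regular on $J$ and is nowhere zero on $X$ and on $J\setminus D$. It
follows that $X$ and $J\setminus D$ have a common open subset $V$ whose
complement has codimension at least two in each.

Suppose that $\H^3(X)=0$. The image of $\H^3(J)$ in $\H^3(V)$ lies in the image
of $\H^3(X)$: pull a class back to a resolution of the birational map, and push
it forward to $X$. By purity, $\H^3(J\setminus D)$ injects into $\H^3(V)$. So
the restriction map $\H^3(J)\to\H^3(J\setminus D)$ is zero.

Because $D$ lifts as a relative normal crossings divisor, the same is true of
$\H^3(J_\C)\to\H^3(J_\C\setminus D_\C)$. But $\Omega$ is a nonzero holomorphic
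$3$-form on $J_\C$, and logarithmic forms inject into the cohomology of
$J_\C\setminus D_\C$ by \cite[3.2.13--14]{Deligne}. This is a contradiction.
\qed

\end{document}
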